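\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ben}{\operatorname{ben}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cL}{\mathcal L}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}

\title{Landau's function in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n)$ be the largest order of a permutation of $n$ letters. Del\'eglise, Nicolas and Zimmermann compute it as the product of a superchampion number $N$ by a small fraction; their algorithm has no proved running time and is not proved always to succeed. We show that $g(n)$ can be computed in $\Ot(n^{19/24})$ bit operations for every $n$. For almost all $n$ we obtain the optimal exponents: the fraction $g(n)/N$ has $n^{17/240+o(1)}$ prime factors and, once $N$ is located, can be found in time $\Ot(n^{17/240})$. For these $n$, a short description of $g(n)$ costs $\Ot(n^{1/4})$, and its digits are obtained in quasi-linear time. The algorithms are deterministic and the results are unconditional.
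\end{abstract}

\section{Introduction}

\subsection{Known results about Landau's function}

Let $\ell$ be the additive function with $\ell(p^a)=p^a$ for $a\ge1$. Landau \cite{Lan} showed that the largest order $g(n)$ of an element of ${\mathfrak S}_n$ satisfies
\[
g(n)=\max_{\ell(M)\le n}M,\qquad \log g(n)\sim\sqrt{n\log n}.
\]
For $\rho>0$, let $N_\rho$ be the least integer $M$ minimizing $\ell(M)-\rho\log M$; it is called a \emph{superchampion number}. Given $n$, we take the largest $\rho$ with $\ell(N_\rho)\le n$ and put $N=N_\rho$. The \emph{benefit} of $g(n)$ is
\[
\ben g(n)=\ell(g(n))-\ell(N)-\rho\log(g(n)/N).
\]
It is $O(\rho)$ by \cite{MNR}, and the bound $o(\rho)$ is mentioned in \cite{DNZ}. Here $\rho=n^{1/2+o(1)}$.

\subsection{Computing Landau's function}

The dynamic programme of Nicolas (see \cite[\S2]{DNZ}) uses $O(n^{3/2}/\sqrt{\log n})$ operations on large integers. Del\'eglise, Nicolas and Zimmermann \cite{DNZ} reach $n=10^{15}$ by finding first $\rho$ and $\ell(N)$, and then the fraction $g(n)/N$. Their estimates for the running time are experimental, and their algorithm may fail if certain inequalities, checked along the way, do not hold. The squarefree analogue of $g$ is treated in \cite{DN}.

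Computing $g(n)$ is also a knapsack problem with weights $O(\sqrt{n\log n})$. The general algorithms of Bringmann \cite{Bri} and Jin \cite{Jin}, which are nearly quadratic in the largest weight, need $\Ot(n)$ operations on profits; a subquadratic algorithm has been announced in \cite{Zho}. Our profits are logarithms of very large integers and must be compared exactly. We know of no earlier bound for $g(n)$ that is sublinear in bit operations.

\subsection{The running time of the new algorithms}

\begin{theo}\label{all}
For every $n$, the integer $g(n)$ can be computed deterministically in $\Ot(n^{19/24})$ bit operations.
\end{theo}

\begin{theo}\label{most}
Let $A>0$. There is a deterministic algorithm which, given $n$, $\rho$ and $\ell(N)$, always returns the factorization of $g(n)/N$, and such that the following holds for all but $O(Y/\log^AY)$ integers $n\le Y$.
\begin{enumerate}
\item The algorithm uses $\Ot(n^{17/240})$ bit operations.
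\item The number of prime factors of the fraction $g(n)/N$ is $n^{17/240}(\log n)^{O(1)}$.
\item One has $\ben g(n)=n^{47/120}(\log n)^{O(1)}$.
\end{enumerate}
\end{theo}

Points 2 and 3 are both upper and lower bounds, so the exponent in point 1 is optimal. Adding the cost of finding $\rho$ (Proposition \ref{first}) and of multiplying out gives:

\begin{coro}
For the same integers $n$, the number $\rho$ and the factorization of $g(n)/N_\rho$ can be computed from $n$ alone in time $\Ot(n^{1/4})$. All the digits of $g(n)$ can be computed in time $\Ot(n^{1/2})$, which is optimal up to logarithms.
\end{coro}

We have not been able to prove the bound $\Ot(n^{1/2})$ for every $n$; see Section \ref{open}.

For $n=10^6,10^9,10^{12},10^{15}$, the fractions displayed in \cite{DNZ} have $3,5,6,11$ prime factors, while $n^{17/240}\approx2.7,\,4.3,\,7.1,\,11.5$. Our logarithmic factors are large, however, and the algorithms below are not meant for this range.

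\subsection{Plan of the paper}

We split $g(n)$ into \emph{levels}, the $j$-th level being the set of primes $p$ with $p^j\mid g(n)$. Section \ref{super} bounds the benefit. In Section \ref{lemmas} each level is written as an initial segment of the primes modified by an \emph{exchange}. Theorem \ref{all} is proved in Section \ref{every}. For Theorem \ref{most}, Section \ref{sizes} finds the sizes of the levels and Section \ref{exch} finds the exchanges.

The use of superchampion numbers, benefits and pruned lists is taken from \cite{DNZ}. So is the observation that a best exchange consists of one distant prime and several close ones; it is proved in \cite[\S9]{DNZ} for the first level, under a hypothesis checked numerically. Ordering items by their distance from the greedy solution, and improving solutions by means of dense subset sums, are familiar ideas in work on the knapsack problem \cite{CLMZ,Bri,Jin}.

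\subsection{Notation and results used}

We write $p_k$ for the $k$-th prime and $\Ot(T)$ for $O(T\log^{O(1)}n)$. Constants may depend on $A$, and $n$ is large. Time means bit operations on a random access machine. A primality test costs $\Ot(1)$, and two fractions given by $s$ prime factors are compared exactly in time $\Ot(s)$. Below, $A'>0$ is arbitrary and $\varepsilon>0$ is small and fixed.

\begin{itemize}
\item[(R1)] \cite{BHP} Put $\theta=0.525$. For large $y$, the interval $[y,y+y^\theta]$ contains $\gg y^\theta/\log y$ primes.
\item[(R2)] \cite{Jia} (see also \cite[Theorem 1.1]{Li}) For all but $O(y/\log^{A'}y)$ integers $t\in[y,2y]$, the interval $[t,t+t^{1/20+\varepsilon}]$ contains $\gg t^{1/20+\varepsilon}/\log t$ primes.
\item[(R3)] \cite[Theorem 1.3]{Kou} Let $2\le h\le y$ and $1\le Q^2\le h/y^{1/15+\varepsilon}$. For all but $O(Qy/\log^{A'}y)$ pairs of positive integers $d\le Q$, $t\le y$, each reduced class modulo $d$ contains $\gg h/(\varphi(d)\log y)$ primes of $(t,t+h]$.
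\item[(R4)] \cite[Theorem 1.4, with $K\asymp\max T_i$]{BKM} Let $f$ be an analytic curve in $\mathbb R^3$ whose derivatives at $0$ span $\mathbb R^3$. There are $\gamma>0$ and an interval $I$ around $0$ with the following property. For $0<\eta\le1$ and $T_i\ge1$, the set of $u\in I$ such that $q\cdot f(u)$ is at distance less than $\eta$ from an integer, for some nonzero $q\in\mathbb Z^3$ with $|q_i|<T_i$, has measure $O((\eta T_1T_2T_3)^\gamma)$.
\end{itemize}

\section{Superchampion numbers and benefits}\label{super}

\subsection{Fixing our notation}

Put $w_1(t)=t$ and $w_j(t)=t^j-t^{j-1}$ for $j\ge2$.

\begin{definition}
An \emph{item} of level $j$ is a pair $(p,j)$ with $p$ prime; its weight is $w_j(p)$. A \emph{configuration} is a finite set of items. Its weight is the sum of their weights, and its product is the product of their primes.
\end{definition}

We identify an integer $M$ with the configuration $\{(p,j):p^j\mid M\}$, whose weight is $\ell(M)$. As $w_1(p)\le w_2(p)<w_3(p)<\cdots$, with equality only for $p=2$, this is the lightest configuration of product $M$, and it is the only one if $4\mid M$. Hence $g(n)$ has the largest product among all configurations of weight at most $n$.

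Define $x_j$ by $w_j(x_j)=\rho\log x_j$, with $x_1>e$ and $x_j>1$, and set
\[
x=x_1,\qquad L=\log x,\qquad \al_j=(\log x_j)/L,\qquad m=n-\ell(N).
\]
The $x_j$ decrease, and $N$ consists of the items with $p<x_j$ (see \cite[\S4]{DNZ}). We have $\rho=x/L$, $w_j(x_j)=\al_jx$, $0\le m<x$ and $n\sim x^2/(2L)$. If $j\ge2$ and $x_j\ge2$, then
\begin{equation}\label{alpha}
j\al_jL=L+\log\al_j+O(1/x_j).
\end{equation}
In particular, for fixed $j$,
\begin{equation}\label{alphafix}
x_j\asymp x^{1/j},\qquad j\al_j=1-\frac{\log j}L+O(L^{-2}).
\end{equation}

\begin{prop}\label{first}
The numbers $\rho$ and $\ell(N)$ can be computed in time $\Ot(x^{1/2})$.
\end{prop}

\begin{proof}
For a trial value of $\rho$, the weight of the first level of $N_\rho$ is a sum of all the primes up to a bound. It costs $\Ot(x^{1/2})$ by \cite{HKM}, and the other levels are sieved in the same time. Bisection locates $x$ in a unit interval. This leaves $O(L)$ ratios $w_j(p)/\log p$, one of which is $\rho$, and we try them in order. By Baker's theorem on linear forms in logarithms, $\Ot(1)$ digits suffice for each comparison.
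\end{proof}

\subsection{Bounding the benefit}

An item is \emph{changed} if it belongs to exactly one of $N$ and $g(n)$. With $e(p,j)=|w_j(p)-\rho\log p|$, the benefit of $g(n)$ is the sum of $e(p,j)$ over the changed items. Put
\[
\beta=\ben g(n)+n-\ell(g(n))=m-\rho\log(g(n)/N).
\]
Any configuration of weight at most $n$ and product $M$ gives $\beta\le m-\rho\log(M/N)$.

\begin{prop}
We have $\beta\ll xL^{-3/2}$.
\end{prop}

\begin{proof}
Let $J=\lfloor L^{3/4}\rfloor$ and $\eta=\al_J-\al_{J+1}$. By \eqref{alpha}, $\al_J\sim\al_{J+1}\sim1/J$ and $J\al_J-(J+1)\al_{J+1}=o(1/L)$. Thus $\eta\sim J^{-2}$. Since $\beta\le m$, we may assume $m>\eta x$. Choose integers $0\le a,b\le2J$ with
\[
\eta x\le m-(a\al_J+b\eta)x\le2\eta x.
\]
Add to $N$ the next $a+b$ items of level $J$, and remove its last $b$ items of level $J+1$. As $\log x_J\sim L^{1/4}$, the prime number theorem with its classical error term shows that the primes concerned are $x_j(1+O(L^{-5}))$, where $j=J$ or $J+1$. The weight therefore grows by $(a\al_J+b\eta)x+o(\eta x)\le m$, while $\rho\log(M/N)\ge(a\al_J+b\eta)x$. Hence $\beta\le2\eta x$.
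\end{proof}

The function $w_j(t)/(t\log t)$ increases for $j\ge2$, and $\sqrt t/\log t$ increases for $t\ge e^2$. It follows that, uniformly in $j$,
\begin{equation}\label{cost}
e(p,j)\gg\rho\min(1,|p-x_j|/x_j).
\end{equation}
Since $\beta=o(\rho)$, we obtain for each $j$
\begin{equation}\label{changed}
\sum_{(p,j)\text{ changed}}|p-x_j|\ll\beta x_j/\rho=o(x_j).
\end{equation}
So level $j$ has $O(1+\sqrt{\beta x_j/\rho})$ changed items. A changed item weighs at most $\rho\log(2x)+\beta\le2x$, and its level is therefore $O(L)$.

\section{Two lemmas}\label{lemmas}

In this section $j\le4$, and $c=p_k+1$ is large.

\begin{definition}
A \emph{selection} about $c$ is a set $E$ of primes of $[c/2,2c]$. Those below $c$ are its \emph{holes} and the others are its \emph{additions}. For a function $\phi$, put
\[
\phi[E]=\sum_{p\in E,\ p>c}\phi(p)-\sum_{p\in E,\ p<c}\phi(p),
\]
and let $M_r(E)$ be this number for $\phi(t)=(t-c)^r$. The \emph{length} of $E$ is $M_1(E)=\sum_{p\in E}|p-c|$, its \emph{weight} is $w_j[E]$ and its \emph{gain} is $\log[E]$.

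An \emph{exchange} is a selection with $M_0=0$, and a \emph{swap} is an exchange with two elements. We denote by $\sigma(E)$ the length of $E$ minus the largest distance from $c$ to a hole.

An exchange \emph{beats} another if it has a larger gain and no larger weight. It is \emph{efficient} if no exchange of the same length beats it.
\end{definition}

Let $k_j$ be the size of level $j$ of $g(n)$, and $c_j=p_{k_j}+1\sim x_j$. This level is the symmetric difference of $\{p_1,\dots,p_{k_j}\}$ and an exchange $E_j$ about $c_j$, which cannot be beaten. Among all finite sets $P$ of primes, $\sum_{p\in P}(p-x_j)$ is least for $P=\{p<x_j\}$, and for level $j$ of $g(n)$ it exceeds this minimum by the left side of \eqref{changed}. Consequently
\begin{equation}\label{length}
M_1(E_j)\ll\beta x_j/\rho=o(x_j).
\end{equation}

\begin{lem}\label{convex}
There is an absolute constant $\delta>0$ with the following properties. Let $E$, $E'$ be exchanges of lengths $U$, $U'$, with $0<U'\le U\le c/2$.
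\begin{enumerate}
\item If $\sigma(E')\le\delta\sigma(E)$ and $U-U'\le\delta U\sigma(E)/c$, then $E'$ beats $E$.
\item Suppose $U'=U$. If the sum of $(p-c)^2$ over the holes of $E$ and the additions of $E'$ is at most $\delta$ times its sum over the holes of $E'$, then $E'$ beats $E$.
\item If $U'=U$ and both exchanges are efficient, their weights differ by $O(c^{j-3}U^3)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j=1$ the weight of an exchange is its length. Let $\phi$ be $-\log$, or $w_j$ with $j\ge2$. On $[c/2,2c]$ we have $\phi''\asymp\kappa$, where $\kappa=c^{-2}$ or $c^{j-2}$ respectively. Put $\psi(t)=\phi(c-t)-\phi(c)+t\phi'(c)$, so that $\psi(t)\asymp\kappa t^2$. If the additions of $E$ are $c+a_i$ and its holes are $c-b_i$, then
\[
\phi[E]=\phi'(c)U+\sum\psi(-a_i)-\sum\psi(b_i).
\]
This gives 2. Next, we claim that
\begin{equation}\label{defect}
\phi[E]-\bigl(\phi(c)-\phi(c-U)\bigr)=\psi(U)+\sum\psi(-a_i)-\sum\psi(b_i)\asymp\kappa U\sigma(E).
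\end{equation}
Let $b=\max b_i=U-\sigma(E)$. The middle expression is at most $\psi(U)-\psi(b)+O(\kappa\sigma(E)^2)$, which gives the upper bound. The derivative of $\psi(t)/t$ is $\asymp\kappa$, so the same expression is at least $\psi(U)-U\psi(b)/b\gg\kappa U\sigma(E)$. Point 1 follows by applying \eqref{defect} to $E$ and $E'$, because replacing $U$ by $U'$ does not increase $w_j(c)-w_j(c-U)$ and lowers $\log c-\log(c-U)$ by at most $2(U-U')/c$.

Finally, if $U'=U$, then
\[
\phi[E]-\phi[E']=\tfrac12\phi''(c)\bigl(M_2(E)-M_2(E')+O(U^3/c)\bigr).
\]
So one exchange beats the other unless $M_2(E)-M_2(E')\ll U^3/c$. This proves 3.
\end{proof}

\begin{lem}\label{complete}
Let $\La\ge\log c$ be an integer and $\La^{17}\le h\le c/2$. Suppose that each of $[c-h,c]$ and $[c,c+h]$ contains at least $h/\La$ primes. Then there is an even $d\le6\La$ with the following property. For every set $S$ of at most $\La^{12}$ primes and every multiple $T$ of $d$ with
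\[
h\La^8\le T\le h^2/\La^9,
\]
some exchange of length $T$ lies in $[c-h,c+h]\setminus S$.
\end{lem}

\begin{proof}
Group the primes of $[c-h,c]$ in disjoint consecutive pairs. At least $h/(6\La)$ pairs have difference at most $6\La$. At least $h/(108\La^3)$ of these have the same difference $d$ and the same class modulo $d$. Put $Q=\lceil h/\La^4\rceil\ge\La^{13}$. Keep $Q$ such pairs $\{q_t-d,q_t\}$ that avoid $S$, with $q_1<\dots<q_Q$. Choose also $Q$ primes of $[c,c+h]\setminus S$ in one class modulo $d$.

Let $1\le2^i\le Q/2$. The differences $q_{t+2^i}-q_t$ add up to at most $2^ih$, so at least $Q/4$ of them lie in $[2^i,2^{i+2}\La^4]$. For each $i$ pick $\La^6$ such \emph{couples} $\{q_t,q_{t+2^i}\}$. There are at most $2\La^7$ couples in all, and we can pick them greedily so that they are disjoint. A difference picked for $i\ge1$ is at most the sum of those picked for $i-1$. Hence the subset sums of the picked differences run from $0$ to at least $\La^6Q/4\ge12\La h$, with gaps at most $4\La^4$.

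Let $r$ run through the multiples of $d$ in $[2\La^7,2Q/3]$. Form an increasing sequence of exchanges with $r$ of the chosen additions and $r$ holes, namely the upper member of each couple and some $q_t$ belonging to no couple. Their lengths are multiples of $d$. The first is at most $h\La^8$, the last is at least $Q^2/4\ge h^2/\La^9$, and the steps are at most $12\La h$. So one length falls short of $T$ by at most $12\La h$. Moving the hole to the lower member in suitable couples reduces the shortfall to a multiple of $d$ in $[0,4\La^4]$. We remove it by replacing some holes $q_t$ by $q_t-d$.
\end{proof}

\section{Computing $g(n)$ for every $n$}\label{every}

\subsection{The shape of the first two levels}

\begin{prop}\label{shape}
For $j=1,2$ we have $\sigma(E_j)\le H_j$, where $H_j=x_j^\theta L^{20}$.
\end{prop}

\begin{proof}
Let $c=c_j$, $h=c^\theta$ and $\La=\lceil L^2\rceil$. Suppose that $\sigma(E_j)>H_j\sim h\La^{10}$, and let $U$ be the length of $E_j$. By (R1) there is a prime $q$ with $0\le q-(c-U+h\La^9)\le h$. Together with the first prime above $c$, it forms a swap of length $U-h\La^9+O(h)$. By (R1) and Lemma \ref{complete}, this swap extends to an exchange $E'$ of length in $[U-6\La,U]$, and $\sigma(E')\le2h\La^9$. Since $U\sigma(E_j)/c\ge c^{2\theta-1}$, Lemma \ref{convex}.1 shows that $E'$ beats $E_j$, which is impossible.
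\end{proof}

We now use dynamic programming. Items are treated one at a time, and among partial solutions that can be substituted for one another we keep the one with the largest product. This never removes a part of the optimal solution, even if we also discard the partial solutions violating a bound that the optimal one satisfies.

\subsection{The first level}

\begin{prop}\label{levelone}
Let $c=p_k+1\sim x$. In total time $\Ot(x^{5\theta/2})$ one can find, for every integer $0\le R\le c/2$, an exchange of length at most $R$ whose gain is at least that of any exchange of length at most $R$ with $\sigma\le H_1$.
\end{prop}

\begin{proof}
First find the selection of largest gain for each pair $(M_0,M_1)$ with $M_1\le3H_1$, treating the primes by decreasing distance from $c$. At distance $i$, a selection has at most $s\ll\min(H_1/i,H_1^{1/2})$ elements. There are then $O(sH_1)$ pairs, and each costs $\Ot(s)$. The sum over $i$ is $\Ot(H_1^{5/2})$. This settles the lengths up to $3H_1$.

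Let $3H_1<U\le c/2$. Call $\sigma\le H_1$ admissible if $c-U+\sigma$ is prime and the pair $(1,\sigma)$ occurs in our table. The corresponding exchange has length $U$ and gain
\[
\log c-\log(c-U+\sigma)+\sigma/c+O(H_1^2/c^2).
\]
The derivative of the main term in $\sigma$ is at most $-U/(2c^2)$. So the best $\sigma$ is within $O(H_1^2/U)$ of the least admissible one.

To find the latter, cut $[0,H_1]$ into about $H_1^{1/2}$ equal blocks. For each block, one product of polynomials of degree $O(x)$ tells for all $U$ whether it contains an admissible value. For each $U$ we then scan the first block that does. This costs $\Ot(xH_1^{1/2})$. The exact comparisons cost
\[
\Ot\Bigl(\sum_U(1+H_1^2/U)H_1^{1/2}\Bigr)=\Ot(H_1^{5/2}),
\]
since $x\le H_1^2$. We finish by taking running maxima over $U\le R$.
\end{proof}

\subsection{The higher levels}

\begin{prop}\label{higher}
In time $\Ot(x^{19/12})$ one can list $\Ot(x^{5/4})$ configurations on the levels $j\ge2$, each differing there from $N$ in $\Ot(x^{1/4})$ items, one of which agrees there with $g(n)$.
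\end{prop}

\begin{proof}
We only consider items of weight at most $2x$. By \eqref{changed}, $k_2$ lies in a known interval $I_0$ of $O(x^{1/4})$ integers. For a subinterval $I=[a,b]$, call an item \emph{settled} if its level is at least $3$, or if it is $(p_t,2)$ with $t\le a$ or $t>b$. By default, an item of level at least $3$ has its status in $N$, and $(p_t,2)$ is present for $t\le a$ and absent for $t>b$.

If $k_2\in I$, the settled items on which $g(n)$ departs from the default are changed items of level at least $3$ or members of $E_2$. By \eqref{changed} and Proposition \ref{shape}, as $H_2\le x^{1/3}$, their number is $\Ot(x^{1/6})$. We build a list $\cL(I)$ of choices for the settled items that obey this bound, with one choice for each weight. It has $\Ot(x^{7/6})$ entries, and it contains the choice of $g(n)$ if $k_2\in I$.

For $I_0$, give ranks $1,2,\dots$ to the settled items of each level, moving outwards in both directions from $x_j$ if $j\ge3$, and from the unsettled items if $j=2$. Each rank has $O(L)$ items, and the ranks are $O(x^{1/2})$. The same two results bound the number of departures of rank at least $i$ by
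\[
s_i=\Ot\bigl(\min(1+x^{1/3}/i,\ x^{1/6})\bigr).
\]
Treat the items by decreasing rank and impose these bounds. At rank $i$ there are $O(xs_i)$ weights, so $\cL(I_0)$ costs $\Ot(\sum_ixs_i^2)=\Ot(x^{3/2})$.

Now halve $I_0$ recursively. The list for a half of $I$ is obtained from $\cL(I)$ by settling $O(|I|)$ more items. Altogether there are $\Ot(x^{1/4})$ such steps, each of cost $\Ot(x^{7/6}\cdot x^{1/6})$. The total is $\Ot(x^{19/12})$.

Finally merge the lists $\cL([k,k])$, keeping the best entry for each of the $\Ot(x^{5/4})$ weights. Two entries of equal weight have values of $k$ that differ by $\Ot(x^{1/6})$. They are compared in time $\Ot(x^{1/6})$ after cancelling their common factors. So merging also costs $\Ot(x^{19/12})$.
\end{proof}

\subsection{Proof of Theorem \ref{all}}

The weights of $N$ and $g(n)$ differ by $O(x)$, and $O(x^{1/4})$ items of level at least $2$ are changed. By \eqref{changed} for $j=1$, it follows that $k_1=\pi(x)+O(x^{1/4})$. Apply Proposition \ref{levelone} to every $k$ in this range. This costs $\Ot(x^{1/4+5\theta/2})=\Ot(x^{25/16})$.

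Take an entry of the list of Proposition \ref{higher}, of weight $y$. For $O(1)$ of these $k$ the number $R=n-y-(p_1+\dots+p_k)$ lies in $[0,(p_k+1)/2]$. For each of them, complete the entry with the first level tabulated for $k$ and $R$. All the configurations obtained weigh at most $n$. By \eqref{length}, Proposition \ref{shape} and $n-\ell(g(n))\le\beta$, one of them is $g(n)$. Comparing them costs $\Ot(x^{5/4+\theta/2})$, and multiplying out costs $\Ot(x)$. The total is $\Ot(x^{19/12})=\Ot(n^{19/24})$. \qed

\section{Almost all $n$: the sizes of the levels}\label{sizes}

\subsection{Parameters}

Let $X$ be the power of $2$ with $X\le x<2X$. With an integer $C$ large in terms of $A$, put
\begin{gather*}
\mu=\lceil\log X\rceil^C,\quad\la=\mu^4,\quad\La=\la^{12},\quad V=\La^{70},\quad H=X^{7/100},\\
B=X^{47/60},\quad K_1=K_2=X^{17/120},\quad K_3=X^{7/120},\quad K_4=X^{1/60}.
\end{gather*}
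The exponents of Theorem \ref{most} come from the equations
\begin{equation}\label{balance}
K_j^2X^{1-1/j}=B\quad(j=2,3,4),\qquad K_2K_3K_4=X/B.
\end{equation}
The first says that moving the end of level $j$ by $K_j$ primes has a benefit of about $B$. The second says that there are just enough such moves to approach $n$ within $B$.

The algorithm makes six tests. If one of them fails, it calls the algorithm of Section \ref{every}. The real thresholds in Tests 1--3 may be slightly altered without harm, so $O(L)$ digits suffice for them.

A set of integers $n$ with the given $X$ is \emph{negligible} if it has $O(X^2L^{-A-1})$ elements. Since $n\asymp X^2/L$, summing over $X$ gives the number of exceptions allowed in Theorem \ref{most}. We shall often use two facts: a unit interval for $x$ corresponds to $O(L)$ values of $\rho$, and each $\rho$ corresponds to at most $2X$ values of $n$.

\subsection{The possible sizes}

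\noindent\textbf{Test 1.} No item of level $j\ge5$ has $e(p,j)\le\la^4B$.

\noindent\textbf{Test 2.} For $j\le4$ and $h\in\{\la K_j,\la^2K_j\}$, each of the two intervals of length $hL^2$ with an end at $x_j$ contains more than $h+1$ primes.
\medskip

Below, $z$ is a vector of $\mathbb Z^4$ with $|z_j|\le\la^2K_j$, and $\al\cdot z=\sum_{j\le4}\al_jz_j$. Let $N_z$ be obtained from $N$ by moving the end of level $j$ by $z_j$ primes, for each $j\le4$. Let $c_j(z)-1$ be the last prime of its level $j$, and put $R(z)=n-\ell(N_z)$. If Test 2 is passed and $|z_j|\le\la^iK_j$ for all $j$, where $i=1$ or $2$, then \eqref{balance} gives
\begin{equation}\label{base}
R(z)=m-x\,\al\cdot z+O(\la^{2i}L^2B),\qquad\rho\log(N_z/N)\ge x\,\al\cdot z.
\end{equation}
Therefore
\[
Z=\{z:0\le R(z)\le\la^4B\}\quad\text{is contained in}\quad Z'=\{z:|m-x\,\al\cdot z|\le\la^5B\}.
\]

\noindent\textbf{Test 3.} $Z'$ has at most $\La$ elements, and some $z\in Z$ satisfies $m-x\,\al\cdot z\le3\la^3B$.

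\begin{prop}\label{inZ}
If Tests 1--3 are passed, then $\beta\le3\la^3B$, and $g(n)$ is obtained from some $N_z$ with $z\in Z$ by the exchanges $E_1,\dots,E_4$.
\end{prop}

\begin{proof}
The bound for $\beta$ follows from \eqref{base}. By Test 1, no level $j\ge5$ is changed. Let $z_j$ be the change in the size of level $j$. By \eqref{changed} and \eqref{balance}, $z_j\ll\la^{3/2}L^{1/2}K_j$ for $j=2,3,4$. Comparing the weights of $N$ and $g(n)$ gives the same bound for $z_1$. Finally, $R(z)=n-\ell(g(n))+\sum_jw_j[E_j]$ is non-negative, and it is $O(\beta L)$ by \eqref{length}.
\end{proof}

\begin{prop}
Tests 1--3 are passed outside a negligible set.
\end{prop}

\begin{proof}
There are $O(X^{1/5})$ items of level at least $5$ and weight $O(X)$. Each can make Test 1 fail only for $x$ in an interval of length $\Ot(B)$. As $X^{1/5}B=X^{59/60}$, these failures are negligible.

In Test 2 we have $h\ge x_j^{1/15}$. If the test fails, at least a quarter of the integers in the interval concerned are exceptional in (R2). By double counting, such $x_j$ lie in $O(X^{1/j}L^{-A'})$ unit intervals. Each of these corresponds to an interval of length $O(X^{1-1/j})$ for $x$. So these failures are negligible too.

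The pairs $(\rho,z)$ with $|\al\cdot z|\le2$ number $O(XL\cdot\la^6X/B)$. For each of them, $z\in Z'$ holds for $O(\la^5B)$ values of $n$. Hence $|Z'|>\La$ for only $O(X^2L/\la)$ values of $n$.

It remains to find the vector required by Test 3. Let $r_j(u)$ be the analytic solution of $r=1+u\log(r/j)$ near $u=0$. With $t=-\log j$,
\[
r_j(u)=1+tu+tu^2+(t-\tfrac12t^2)u^3+(t-\tfrac32t^2+\tfrac13t^3)u^4+\cdots.
\]
By Vandermonde's determinant, the derivatives of orders $1,3,4$ of $f=(r_2/2,r_3/3,r_4/4)$ at $0$ span $\mathbb R^3$. By \eqref{alpha}, $\al_j=r_j(1/L)/j+O(1/x_j)$.

Apply (R4) with the bounds $K_2,K_3,K_4$ and $\eta=B/(X\mu)$. The numbers $x'\asymp X$ for which $1/\log x'$ is in the set of (R4) have measure $O(XL^2\mu^{-\gamma})$. Suppose that some nonzero $q\in\mathbb Z^4$ satisfies
\begin{equation}\label{short}
|\al\cdot q|<\eta/2,\qquad|q_j|<K_j\quad(j=2,3,4).
\end{equation}
Since $K_j/x_j=o(\eta)$, every $x'$ within $1$ of $x$ is then such a number. So, for $C$ large, \eqref{short} has a solution only for a negligible set of $n$.

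For the other $n$, consider the lattice of the vectors
\[
(x\,\al\cdot q/B,\ q_2/K_2,\ q_3/K_3,\ q_4/K_4),\qquad q\in\mathbb Z^4.
\]
Its covolume is $x/X$ and its first minimum is at least $1/(2\mu)$. By Minkowski's second theorem, its last minimum, and hence its covering radius, is $O(\mu^3)$. So there is a $z$ with $z_j\ll\mu^3K_j$ for all $j$ and $m-x\,\al\cdot z=2\la^3B+O(\mu^3B)$. By \eqref{base} with $i=1$, it lies in $Z$.
\end{proof}

\subsection{Regular ends}

\begin{definition}
A number $c=p_k+1$ is \emph{regular} if
\begin{enumerate}
\item for $\La\le h\le X^{1/10}$, each of $[c-h,c]$ and $[c,c+h]$ contains at least $h/\La$ primes;
\item for $d\le6\La$, there are at least $d$ primes $\equiv-1\pmod d$ in $[c-H,c]$, and at least $d$ primes $\equiv1\pmod d$ in $[c,c+H]$.
\end{enumerate}
\end{definition}

\noindent\textbf{Test 4.} For all $z\in Z$ and $j\le4$, the number $c_j(z)$ is regular.

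\begin{prop}
Test 4 is passed outside a negligible set.
\end{prop}

\begin{proof}
If $c=p_k+1\asymp X^{1/j}$ violates the first condition, then $p_k$ lies in an interval of some length $h$ that contains at most $2h/\La$ primes. Extract from these intervals a subfamily with the same union, covering each point at most twice. This shows that there are $O(X^{1/j}/\La)$ such $c$. By (R3), the same bound holds for the second condition.

Consider the pairs $(\rho,z)$ with $|\al\cdot z|\le2$ for which Test 2 is passed. We claim that, for given $c$ and $j$,
\begin{equation}\label{mult}
\#\{(\rho,z):c_j(z)=c\}\ll\la^7X^{2-1/j}/B.
\end{equation}
Indeed $|x_j-c|\ll\la^2K_jL^2$, which leaves $O(\la^2K_jL^3X^{1-1/j})$ values of $\rho$, and each of them determines $z_j$. If $j\ge2$, there are $O(\la^4X/(BK_j))$ choices for the other two of $z_2,z_3,z_4$, and then $O(1)$ for $z_1$. If $j=1$, there are $O(\la^4X/(BK_1))$ choices for $z_3,z_4$, and then $O(1)$ for $z_2$. This proves \eqref{mult}.

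For each pair, $z\in Z$ holds for $O(\la^4B)$ values of $n$. So Test 4 fails for $O(X^2\la^{11}/\La)=O(X^2/\la)$ of the integers passing Tests 1--3.
\end{proof}

\section{Almost all $n$: the exchanges}\label{exch}

We assume that Tests 1--4 are passed. For a fixed $z\in Z$ we now write $c_j=c_j(z)$, and
\[
u_j=w_j'(c_j)\asymp X^{1-1/j}\quad(j\le4),\qquad u_5=B,\qquad D_j=\La Vu_{j+1}/u_j.
\]
Up to logarithms, $D_1,D_2,D_3,D_4$ are $X^{1/2},X^{1/6},X^{1/12},X^{1/30}$. In particular
\begin{equation}\label{small}
D_j^{\,j+1}=\Ot(c_j).
\end{equation}
By Test 2, $c_j=x_j(1+O(X^{-1/5}))$. For $j\ge2$, Taylor's formula and \eqref{small} show that an exchange of length $U\le D_j$ satisfies
\begin{equation}\label{linear}
w_j[E]=u_j(U+o(1)),\qquad\log[E]=(U+o(1))/c_j.
\end{equation}

\subsection{Structure of the efficient exchanges}

\begin{definition}
A pair $(c,U)$ is \emph{clear} if $U\le2H\La^9$, or if there is a prime $q$ with $0\le q-(c-U+H\La^9)\le H$.
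\end{definition}

\begin{prop}\label{structure}
Let $c=c_j$.
\begin{enumerate}
\item For $0\le T\le X^{0.19}$, some exchange has its length in $[T-\La^{30},T]$.
\item If $U$ is even, $2H\La^9<U\le c/2$ and $(c,U)$ is clear, then some exchange of length $U$ has $\sigma\le2H\La^9$.
\item If $U\le c/2$ and $(c,U)$ is clear, then an efficient exchange $E$ of length $U$ has $\sigma(E)\le H\La^{10}$ and at most $\La^{31}$ elements.
\end{enumerate}
\end{prop}

\begin{proof}
1. If $T\le\La^{30}$, take the empty exchange. Otherwise use Lemma \ref{complete} with $h=\min(T/\La^9,X^{1/10})$.

2. Let $d$ be given by Lemma \ref{complete} for $h=H$. Start with the swap formed by $q$ and the first prime above $c$. By regularity we can add fewer than $d/2$ swaps in $[c-H,c+H]$, each of length $\equiv2\pmod d$, to make the total length congruent to $U$. The missing length is $H\La^9+O(H\La)$, and Lemma \ref{complete} supplies it.

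3. The bound for $\sigma(E)$ is trivial if $U\le2H\La^9$. Otherwise it follows from point 2 and Lemma \ref{convex}.1.

Split $E$ into swaps, and sort them by length into dyadic classes $[b,2b)$. There are at most $\La$ classes, so we may assume that some class has more than $\La^9$ swaps. Take the largest such $b$. Call a swap \emph{short} if its length is below $2b$; at most $\La^{10}$ swaps are not short. The total length $T$ of the short swaps satisfies $\La^9b\le T\le\sigma(E)+2b$, whence $T\le2H\La^{10}$. It suffices to show that $T\le\La^{30}$.

Suppose not. Put $h=T/\La^9$, and let $d$ be given by Lemma \ref{complete}. Any $d$ integers have a non-empty subfamily whose sum is divisible by $d$. Hence all but fewer than $d$ of the short swaps form an exchange $G$ whose length is a multiple of $d$. This length is at least $T/2$.

By regularity we can choose, outside $E\setminus G$, $d$ holes in one class modulo $d$ at distances between $T/\La^4$ and $T/\La^2$ from $c$, and $d$ additions in one class in $[c,c+h]$. Their total length is a multiple of $d$ and is at most $T/4$. Lemma \ref{complete} extends them to an exchange $G'$ that has the length of $G$ and avoids $E\setminus G$.

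The sum of $(p-c)^2$ over the holes of $G$ and the additions of $G'$ is at most $2bT+hT\le3T^2/\La^9$. Over the holes of $G'$ it is at least $T^2/\La^8$. By Lemma \ref{convex}.2, $G'$ beats $G$. Then $(E\setminus G)\cup G'$ beats $E$, a contradiction.
\end{proof}

\subsection{Short lists of exchanges}

The \emph{score} of a selection at level $j$ is
\[
F_j(E)=c_1\log[E]-w_j[E].
\]
It measures the selection against what the same weight would yield at the first level.

\begin{lem}\label{separate}
Suppose that two selections about $c_j$ have the same $M_0$, the same length $U\le D_j$, and scores differing by $O(V)$. Then their weights differ by $\Ot(1)$.
\end{lem}

\begin{proof}
For $j=1$ the weights are equal. Let $j\ge2$ and $c=c_j$, and let $\Delta$ denote the difference between the two selections. By Taylor's formula and \eqref{small},
\[
\Delta w_j=\sum_{r=2}^j\frac{w_j^{(r)}(c)}{r!}\Delta M_r,\qquad
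\Delta F_j=\sum_{r=2}^jf_r\,\Delta M_r+\Ot(1),
\]
where, by \eqref{alphafix},
\[
f_r=c^{j-r}\Bigl((-1)^{r-1}\frac jr\Bigl(1+\frac{\log j}L\Bigr)-\binom jr+O(L^{-2})\Bigr).
\]
Thus $c^{j-r}/L\ll|f_r|\ll c^{j-r}$; the factor $1/L$ is needed only for $j=r=3$.

If the integers $\Delta M_2,\dots,\Delta M_j$ all vanish, then $\Delta w_j=0$. Otherwise let $\Delta M_r$ be the first that does not. In both sums the later terms are $O(c^{j-r-1}U^j)$, which is $o(c^{j-r}/L)$ by \eqref{small}. Hence $\Delta w_j\ll c^{j-r}|\Delta M_r|\ll L|\Delta F_j|+\Ot(1)$.
\end{proof}

\begin{prop}\label{lists}
Let $U\le D_j$ with $(c_j,U)$ clear. In time $\Ot(H^2)$ one can compute a list $\cL_j(U)$ of $\Ot(1)$ exchanges of length $U$, depending only on $\rho,z,j,U$, which contains every efficient exchange of length $U$ whose score is within $V$ of the largest score for that length.
\end{prop}

\begin{proof}
By Proposition \ref{structure}.3, we only need the $\Ot(H)$ primes within $H\La^{10}$ of $c_j$ or of $c_j-U$. Treat them one at a time, keeping selections of length at most $U$ with at most $\La^{31}$ elements. Group these according to $(M_0,M_1)$; there are $\Ot(H)$ groups.

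In each group, keep the largest gain for each weight. Compute the scores to within $1/2$, and delete the selections whose computed score is more than $V+1$ below the best of the group. By Lemma \ref{separate}, $\Ot(1)$ selections remain in each group, which gives the running time.

Replacing the treated part of an exchange by another member of its group gives an exchange of the same length. So no part of a required exchange is deleted. The list is the final group $(0,U)$.
\end{proof}

\subsection{The heart of the algorithm}

For each $z\in Z$ we make a search of depth four, starting with $j=4$ and $R_4=R(z)$. At level $j$, given $R_j$, we examine each even $U\ge0$ with
\begin{equation}\label{window}
|U-R_j/u_j|\le V.
\end{equation}
For each $E\in\cL_j(U)$ we continue with $R_{j-1}=R_j-w_j[E]$, even if this number is negative. Two tests are made along the way.
\medskip

\noindent\textbf{Test 5.} Each pair $(c_j,U)$ examined is clear.

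\noindent\textbf{Test 6.} Each value $R_1$ reached satisfies $|R_1|>X^{2/5}$.
\medskip

By \eqref{linear} and induction, $U\le D_j$ and $|R_{j-1}|\le2Vu_j$ throughout. A leaf with $R_0\ge0$ describes a configuration of weight at most $n$. The algorithm returns the best of these over all $z$.

\begin{prop}\label{heart}
If Tests 1--6 are passed, the algorithm returns $g(n)$.
\end{prop}

\begin{proof}
Take the $z$ of Proposition \ref{inZ}. Let $U_j$ be the length of $E_j$, and put $R_4=R(z)$ and $R_{j-1}=R_j-w_j[E_j]\ge0$. We must show that the search reaches $(E_4,E_3,E_2,E_1)$.

We first prove, for $j=4,3,2$ in turn, that
\begin{equation}\label{descent}
R_{j-1}\le\La^{31}u_j.
\end{equation}
We know that $R_j\le\La^{31}u_{j+1}$, and we may assume $R_j\ge u_j$. As $U_j\ll R_j/u_j$, formula \eqref{linear} applies to $E_j$. By \eqref{alphafix},
\[
s_i:=\frac1{c_iu_i}=\frac1x\Bigl(1+\frac{\log i}L+O(L^{-2})\Bigr)\qquad(i\le4).
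\]
By \eqref{length} and the mean value theorem, the ratio of gain to weight is $s_i(1+O(X^{-1/5}))$ for each swap of $E_i$. Since $\log(4/3)>1/4$, the total gain of $E_1,\dots,E_j$ is at most
\[
s_j\bigl(R_j-R_{j-1}+u_j\bigr)+s_j\Bigl(1-\frac1{4L}\Bigr)R_{j-1}.
\]
On the other hand, Proposition \ref{structure}.1 with $T=R_j/u_j-1$ gives one exchange at level $j$ of weight at most $R_j$ and gain at least $s_j(R_j-2\La^{30}u_j)$. It could replace $E_1,\dots,E_j$. Hence $R_{j-1}\le12L\La^{30}u_j$, which proves \eqref{descent}. It follows that
\begin{equation}\label{near}
|U_j-R_j/u_j|\le2\La^{31}\qquad(j=2,3,4).
\end{equation}

For $j=2,3,4$, let $E_j^*$ be an exchange of length $U_j$ with the largest score. It is efficient. By Lemma \ref{convex}.3, its weight differs from that of $E_j$ by
\[
O(c_j^{\,j-3}D_j^3)=\Ot(X^{7/20}),
\]
which is $o(X^{2/5})$ and a fortiori $o(u_2)$. By \eqref{near} and Proposition \ref{lists}, the search follows $E_4^*,E_3^*,E_2^*$ and reaches a value $R_1^*=R_1+o(X^{2/5})$. As $R_1\ge0$, Test 6 gives $R_1^*>X^{2/5}$. By Test 5 and Proposition \ref{structure}.2, there is an exchange $E_1^*$ at the first level whose length is $R_1^*$ or $R_1^*-1$.

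The four exchanges $E_j^*$ give a configuration of weight at most $n$. By \eqref{descent}, both $E_1$ and $E_1^*$ have length $U\ll\La^{31}X^{1/2}$, so for both of them $c_1\log[E]=U+O(\La^{62})$. Comparing the total gains of the two configurations, we get
\[
R_0+\sum_{j=2}^4\bigl(F_j(E_j^*)-F_j(E_j)\bigr)\ll\La^{62}.
\]
Each term on the left is non-negative, and so is at most $V$. Thus $E_j\in\cL_j(U_j)$ for $j=4,3,2$, and $U_1=R_1-R_0$ satisfies \eqref{window}. Finally $E_1\in\cL_1(U_1)$, since $E_1$ has the largest gain for its length.
\end{proof}

\begin{prop}
Tests 5 and 6 are passed outside a negligible set.
\end{prop}

\begin{proof}
Fix $(\rho,z)$ and let $n$ vary. The search can arrive at level $j$ through
\[
\Ot\Bigl(\prod_{j<i\le4}D_i\Bigr)=\Ot(B/u_{j+1})
\]
different sequences of exchanges. Each sequence determines $n-R_j$. By \eqref{window}, a given $U$ is therefore examined at level $j$ for $\Ot(Bu_j/u_{j+1})=\Ot(B/D_j)$ values of $n$.

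Letting $(\rho,z)$ vary and using \eqref{mult}, we see that a given pair $(c,U)$ is examined at level $j$ for $\Ot(X^{2-1/j}/D_j)$ values of $n$. By (R3), only $O(D_jX^{1/j}L^{-A'})$ pairs with $c\asymp X^{1/j}$ and $U\le D_j$ are not clear. The logarithmic factors above do not depend on $A'$, so the failures of Test 5 are negligible.

There are $\Ot(X^2/B)$ pairs $(\rho,z)$. For each of them, Test 6 fails for $\Ot(X^{2/5}B/u_2)$ values of $n$. This makes $\Ot(X^{19/10})$ values in all.
\end{proof}

\subsection{Proof of Theorem \ref{most}}

The algorithm is always correct, by Proposition \ref{heart} and Section \ref{every}. Outside a negligible set all the tests are passed, and we now assume this.

By \eqref{cost}, Test 1 concerns only the integer nearest to $x_j$, for $O(L)$ values of $j$. Test 2 costs $\Ot(K_2)$ and provides the primes needed to form $N_z/N$. To list $Z'$, sort the numbers $z_2\al_2$ modulo $1$, and make a binary search for each pair $(z_3,z_4)$, stopping if more than $\La$ vectors are found. As $K_3K_4\le K_2$, this costs $\Ot(K_2)$. Test 4 costs $\Ot(X^{1/10})$. The searches have $\Ot(1)$ nodes, each of cost $\Ot(H^2)$, and $H^2=X^{0.14}<K_2$. The leaves are fractions with $\Ot(K_2)$ prime factors. The total time is therefore $\Ot(K_2)=\Ot(n^{17/240})$.

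This proves point 1 and the upper bound in point 2. The upper bound in point 3 is in Proposition \ref{inZ}.

For the lower bounds, note that there are $O(XL\cdot\la^4X/(B\La))$ pairs $(\rho,z)$ with $|\al\cdot z|\le2$ and $|z_2|\le K_2/\La$. For each of them, $z\in Z$ holds for $O(\la^4B)$ values of $n$. So, outside a further negligible set, at least $K_2/\La$ items of level $2$ are changed. Their primes occur in $g(n)/N$, which completes point 2. By \eqref{cost} and \eqref{balance},
\[
\ben g(n)\gg\frac\rho{x_2}\Bigl(\frac{K_2}\La\Bigr)^2\gg\frac B{L\La^2},
\]
which completes point 3. \qed

\section{Open problems}\label{open}

\subsection{Quasi-linear time for every $n$}

Can the digits of $g(n)$ always be computed in time $n^{1/2+o(1)}$? Two obstacles prevent us from removing the exceptional set. We cannot exclude that $\al_2,\al_3,\dots$ are all very close to rationals with a small common denominator, in which case many levels may change. Nor can we exclude a gap of length about $\sqrt{x_j}$ between primes near $x_j$, in which case Proposition \ref{structure} is not available.

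\subsection{The first step}

For almost all $n$, the exponent $1/4$ comes only from Proposition \ref{first}. If the sums $\sum_{p<x_j}w_j(p)$ could be evaluated in time $\Ot(n^{17/240})$, the same bound would hold for finding $\rho$ and $g(n)/N$ from $n$ alone. Subexponential algorithms for $\pi(x)$ have recently been reported (see \cite[\S2]{Dir}); we have not used them.

\begin{thebibliography}{99}
\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.
\bibitem{BKM} V. Bernik, D. Kleinbock and G. A. Margulis, Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions, \emph{Internat. Math. Res. Notices} (2001), 453--486.
\bibitem{Bri} K. Bringmann, Knapsack with small items in near-quadratic time, STOC 2024; arXiv:2308.03075.
\bibitem{CLMZ} L. Chen, J. Lian, Y. Mao and G. Zhang, Faster algorithms for bounded knapsack and bounded subset sum via fine-grained proximity results, SODA 2024; arXiv:2307.12582.
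\bibitem{DN} M. Del\'eglise and J.-L. Nicolas, Maximal product of primes whose sum is bounded, arXiv:1207.0603.
\bibitem{DNZ} M. Del\'eglise, J.-L. Nicolas and P. Zimmermann, Landau's function for one million billions, \emph{J. Th\'eor. Nombres Bordeaux} 20 (2008), 625--671.
\bibitem{HKM} D. Hirsch, I. Kessler and U. Mendlovic, Computing $\pi(N)$: an elementary approach in $\Ot(\sqrt N)$ time, arXiv:2212.09857.
\bibitem{Jia} C. Jia, Almost all short intervals containing prime numbers, \emph{Acta Arith.} 76 (1996), 21--84.
\bibitem{Jin} C. Jin, 0-1 knapsack in nearly quadratic time, STOC 2024; arXiv:2308.04093.
\bibitem{Kou} D. Koukoulopoulos, Primes in short arithmetic progressions, \emph{Int. J. Number Theory} 11 (2015); arXiv:1405.6592.
\bibitem{Lan} E. Landau, \"Uber die Maximalordnung der Permutationen gegebenen Grades, \emph{Arch. Math. Phys.} (3) 5 (1903), 92--103.
\bibitem{Li} R. Li, Primes in almost all short intervals, arXiv:2407.05651.
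\bibitem{MNR} J.-P. Massias, J.-L. Nicolas and G. Robin, Effective bounds for the maximal order of an element in the symmetric group, \emph{Math. Comp.} 53 (1989), 665--678.
\bibitem{Zho} H. Zhou, Bounded knapsack in truly subquadratic time, arXiv:2611.15792.
\bibitem{Dir} \emph{Computing Dirichlet's primes: from Dirichlet's GRH to $N^{o(1)}$}, arXiv:2612.17764.
\end{thebibliography}

\end{document}
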